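\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\fl}{\mathfrak l}\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}\newcommand{\fj}{\mathfrak j}\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cB}{\mathcal B}\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}\newcommand{\cQ}{\mathcal Q}
\newcommand{\LL}{\mathbf L}\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
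\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}
\title{Finite dimensional semigroups\\ of endomorphisms of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be a von Neumann algebra with a cyclic separating vector $\Omega$. Suppose that its modular group is generated by an element $h$ of the Lie algebra of a finite dimensional Lie group $G$ of unitary operators. We show that the semigroup $S_\cM=\{g\in G: g\cM g^{-1}\subseteq\cM\}$, with unit group $G_\cM$, has the Lie wedge $C_-\oplus\LL(G_\cM)\oplus C_+$. Here $C_\pm$ are abelian cones of semidefinite elements in the $\pm1$-eigenspaces of $\ad h$. If $G$ has finitely many components, then
\[S_\cM=\exp(C_+)G_\cM\exp(C_-).\]
We assume neither that $G$ fixes $\Omega$, nor that the modular conjugation normalizes $G$, nor anything on the spectrum of $\ad h$. For arbitrary $G$ we characterize the elements of $S_\cM$ that factorize in this way. All of them do if $G$ fixes $\Omega$, but not in general.
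\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cM\subseteq B(\cH)$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$. Let $(\Delta,J)$ be its modular objects and $V:=\overline{\{A\Omega: A=A^*\in\cM\}}$ its standard subspace. For wedge algebras in Quantum Field Theory, the Bisognano--Wichmann property places the modular group inside a Lie group of symmetries. This is our only standing assumption:
\begin{itemize}
\item[(BW)] $U$ is a unitary representation on $\cH$, with discrete kernel, of a finite dimensional Lie group $G$, and $h\in\g$ satisfies $U(\exp th)=\Delta^{-it/2\pi}$ for $t\in\R$.
\end{itemize}
With $\cM_g:=U(g)\cM U(g)^{-1}$, the inclusions within the $G$-orbit of $\cM$ are encoded in the closed semigroup
\[S_\cM:=\{g\in G:\cM_g\subseteq\cM\}.\]
We write $G_\cM$ for its unit group, $\g_\cM$ for the Lie algebra of $G_\cM$, and $\LL(S_\cM):=\{x\in\g:\exp(\R_+x)\subseteq S_\cM\}$ for its Lie wedge. The positive cone of $U$ is $C_U:=\{x\in\g:-i\partial U(x)\ge0\}$, and $\g_\lambda(h)$ is the $\lambda$-eigenspace of $\ad h$.

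The problem of describing $S_\cM$ is the starting point of Neeb's paper \cite{Ne21}. There $G$ fixes $\Omega$, and $S_\cM$ is replaced by the larger but more tractable semigroup $S_V=\{g:U(g)V\subseteq V\}$. If $J$ implements an involution $\tau$ of $\g$, then \cite[Thm.~4.4]{Ne21} states that
\begin{equation}\label{eq:neeb}
\LL(S_V)=\big(-C_U\cap\g^{-\tau}\cap\g_{-1}(h)\big)\oplus\big(\g^\tau\cap\g_0(h)\big)\oplus\big(C_U\cap\g^{-\tau}\cap\g_1(h)\big).
\end{equation}
A product decomposition of $S_V$ was obtained in \cite{Ne22} when $\ad h$ defines a $3$-grading and $\tau=e^{\pi i\ad h}$. On $S_\cM$ itself, the strongest result we know is due to Morinelli and Neeb \cite[Thm.~3.9]{MN24}. It describes the identity component of $S_\cM$ when $G$ is connected, $G$ fixes $\Omega$, and $\Omega$ is cyclic for the intersection of the $\cM_g$ over an identity neighborhood.

We treat $S_\cM$ under (BW) alone. Put
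\[C_\pm:=\LL(S_\cM)\cap\g_{\pm1}(h)\quad\text{and}\quad\fe_\pm:=C_\pm-C_\pm .\]
The Structure Theorem (Theorem~\ref{thm:structure}) says that
\begin{equation}\label{eq:wedge}
\LL(S_\cM)=C_-\oplus\g_\cM\oplus C_+,\qquad C_\pm=\pm C_U\cap\fe_\pm,
\end{equation}
and that this wedge spans a $3$-graded Lie subalgebra. The Factorization Theorem (Theorem~\ref{thm:factor}) is its global counterpart:
\begin{equation}\label{eq:global}
S_\cM=\exp(C_+)\,G_\cM\exp(C_-)
\end{equation}
holds whenever $G$ is connected, more generally whenever its component group is a torsion group, and also whenever $G$ fixes $\C\Omega$. For any $G$, an element $g\in S_\cM$ belongs to the right hand side if and only if
\begin{itemize}
\item[(Cyc)] $\Omega$ is cyclic for $\cM_s$ for every $s$ in the semigroup $\Sigma_g$ generated by $g$ and $\exp(\R h)$.
\end{itemize}
Equation \eqref{eq:global} can fail when the component group is $\Z$ (Example~\ref{ex:shift}). Second quantization turns \eqref{eq:neeb} into a special case of \eqref{eq:wedge} (Example~\ref{ex:fock}). In general, however, the cones $C_\pm$ are smaller than those of $S_V$ (Example~\ref{ex:small}).

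If $g$ moves $\Omega$, the inclusion $\cM_g\subseteq\cM$ need not give $U(g)V\subseteq V$, so the methods of \cite{Ne21,Ne22,MN24} do not apply directly. Our main new ingredient is the Cyclicity Theorem (Theorem~\ref{thm:cyc}), by which (Cyc) is automatic in connected groups. It rests on a variant of Borchers' timelike tube theorem \cite{Bo61}. As in the work of Strohmaier and Witten \cite{SW23}, we use the microlocal Holmgren theorem. We have neither a spectrum condition nor analytic states at our disposal. Instead we test the two terms of a commutator against vectors coming from two different KMS states.

Section~\ref{sec:2} collects tools and treats inclusions with a common cyclic separating vector. The Cyclicity Theorem is proved in Section~\ref{sec:3}. Section~\ref{sec:4} contains the main theorems and the examples, and Section~\ref{sec:5} some open problems. Three Lie theoretic lemmas are proved in the appendix.

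\subsection*{Notation}
\begin{itemize}
\item We put $\alpha_g(A):=U(g)AU(g)^{-1}$, $\sigma_t:=\alpha_{\exp th}$, $\Omega_g:=U(g)\Omega$ and $h_g:=\Ad(g)h$. The \emph{modular group} of $(\cM,\Omega)$ is $t\mapsto\Delta^{-it/2\pi}$. That of $(\cM_g,\Omega_g)$ is then $U(\exp th_g)$.
\item $X(y):=-i\partial U(y)$, so that $\Delta=e^{-2\pi X(h)}$. The derived representation of $\g_\C$ on the smooth vectors $\cH^\infty$ is $dU$. It is injective on $\g$, and $C_U$ is pointed, because $\ker U$ is discrete.
\item $G_e$ is the identity component of $G$. Integral subgroups carry their intrinsic Lie group topology. We call $h$ \emph{elliptic} if $\ad h$ is semisimple with purely imaginary spectrum.
\item Scalar products are antilinear in the first argument, and $\mathcal S:=\{z\in\C:0\le\operatorname{Im}z\le\pi\}$. A function is \emph{analytic on $\mathcal S$} if it is (strongly) continuous on $\mathcal S$ and holomorphic in the interior.
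\end{itemize}

\section{Endomorphisms of von Neumann algebras}\label{sec:2}

After recalling the results we need, we prove three lemmas on subalgebras of $\cM$. We then describe the inclusions $\cN\subseteq\cM$ for which both modular groups, taken with respect to the same vector, lie in $U(G)$.

\subsection{Tools from modular theory and representation theory}

A unitary which normalizes $\cM$ and fixes $\Omega$ commutes with $\Delta$ and $J$. Besides this we use five published results.
\begin{itemize}
\item[(T)] (Takesaki; \cite[Thm.~IX.4.2]{Ta03} and its proof.) Let $\cB\subseteq\cM$ be a $\sigma$-invariant von Neumann subalgebra and $\cK=\overline{\cB\Omega}$. Then $\cB=\{A\in\cM:A\Omega\in\cK\}$, and $(\cB|_\cK,\Omega)$ has the modular objects $(\Delta|_\cK,J|_\cK)$. In particular, $\cK=\cH$ implies $\cB=\cM$.
\item[(AZ)] (\cite[Thm.~2.12]{AZ05}, \cite[Thm.~2.3]{Ne21}.) Let $V$ be any standard subspace, with modular objects $(\Delta,J)$. A bounded operator $A$ satisfies $AV\subseteq V$ if and only if $t\mapsto\Delta^{-it/2\pi}A\Delta^{it/2\pi}$ extends analytically to $\mathcal S$ with the value $JAJ$ at $\pi i$. The extension is then bounded by $\|A\|$.
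\item[(B)] (\cite[Thm.~II.9]{Bo92}.) Suppose that $\pm P\ge0$, and that $T(a)=e^{iaP}$ fixes $\Omega$ and satisfies $T(a)\cM T(-a)\subseteq\cM$ for $a\ge0$. Then $\Delta^{-it/2\pi}T(a)\Delta^{it/2\pi}=T(e^{\pm t}a)$ and $JT(a)J=T(-a)$.
\item[(Mo)] (\cite[Thm.~1.1]{Mo80}.) Let $G$ be connected, and let the \emph{Moore ideal} $\fn$ be the smallest ideal of $\g$ such that $h$ is elliptic in $\g/\fn$. Then, in any unitary representation, $\exp\fn$ fixes every eigenvector of $\exp(\R h)$.
\item[(E)] (Euler Element Theorem, \cite[Thm.~3.1]{MN24}.) Let $G$ be connected, and suppose that $\bigcap_{n\in W}U(n)V$ spans a dense complex subspace for some $e$-neighborhood $W$. Then $\ad h$ is diagonalizable with spectrum in $\{-1,0,1\}$, and $JU(\exp y)J=U(\exp\tau_hy)$ for $y\in\g$, where $\tau_h:=e^{\pi i\ad h}$.
\end{itemize}

The argument for the first lemma is Davidson's \cite[Thm.~5]{Da96}.

\begin{lem}\label{lem:dav}
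Let $\Omega$ be cyclic and separating for $\cN$ and $\cM$, and cyclic for $\cN\cap\cM$. If the standard subspace of $\cN$ is contained in $V$, then $\cN\subseteq\cM$.
\end{lem}
\begin{proof}
Taking symplectic complements, we find for each selfadjoint $B\in\cM'$ a sequence of selfadjoint $B_k\in\cN'$ with $B_k\Omega\to B\Omega$. Then $B_k\phi\to B\phi$ for $\phi$ in the dense space $(\cN\cap\cM)\Omega$. For $A\in\cN$ and $\phi,\psi$ in this space, the identity $\la B_k\psi,A\phi\ra=\la A^*\psi,B_k\phi\ra$ passes to the limit. Hence $[A,B]=0$.
\end{proof}

\begin{lem}\label{lem:finite}
If a $\sigma$-invariant von Neumann subalgebra $\cB\subseteq\cM$ has a cyclic vector $\xi$ with $\Delta\xi=\xi$, then $\cB=\cM$.
\end{lem}
\begin{proof}
Let $\cK=\ker(\Delta-\1)$, and let $\cQ$ be the restriction to $\cK$ of the fixed point algebra $\cB^\sigma$. Taking means over $\sigma$, we see that $\xi$ is cyclic for $\cQ$. Further, $\Omega$ is a separating trace vector for $\cQ$.

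Write $[\cdot]$ for the projection onto the closed span. Since $[\cQ'\xi]\le\1=[\cQ'\Omega]$, the Murray--von Neumann comparison theorem for cyclic projections \cite[Thm.~7.2.12]{KR86} gives $\1=[\cQ\xi]\precsim f:=[\cQ\Omega]$ in $\cQ'$. The algebra $f\cQ'f=(\cQ f)'$ is finite because $\Omega$ is a cyclic trace vector for $\cQ f$. Hence $\1$ is finite in $\cQ'$, and $f=\1$. So $\overline{\cB\Omega}$ contains $\xi$ and therefore equals $\cH$. Now apply (T).
\end{proof}

\begin{lem}\label{lem:pos}
Let $g\in S_\cM$. If $y_t:=e^{-|t|}e^{t\ad h}h_g$ converges to $y$ for $t\to\infty$ or for $t\to-\infty$, then $y\in-C_U$. In particular $C_\pm\subseteq\pm C_U$.
\end{lem}
\begin{proof}
Let $B\in\cM_g$ be entire for the modular group of $(\cM_g,\Omega_g)$. For $A\in\cM_g'$, the vector $AB\Omega_g=BA\Omega_g$ lies in the domain of $e^{\pi X(h_g)}$, and its image has norm at most $c_B\|A\|$. The vectors $B\Omega_g$ are dense, so we may use them to approximate $\Omega$. This gives
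\[\varepsilon(r):=\sup\{\|\chi_{(r,\infty)}(X(h_g))A\Omega\|:A\in\cM_g',\ \|A\|\le1\}\to0\quad\text{for }r\to\infty.\]
Let $A\in\cM'$ with $\|A\|\le1$, and let $f\in C_c((\delta,\infty))$ with $|f|\le1$ and $\delta>0$. As $\sigma_{-t}(A)\in\cM'\subseteq\cM_g'$,
\[\|f(X(y_t))A\Omega\|=\|f(e^{-|t|}X(h_g))\sigma_{-t}(A)\Omega\|\le\varepsilon(\delta e^{|t|})\to0.\]
Since $U(\exp ay_t)\to U(\exp ay)$ strongly for each $a$, we also have $f(X(y_t))\to f(X(y))$ strongly. Thus $f(X(y))=0$, which proves $X(y)\le0$. For $x\in C_\pm$, apply this to $g=\exp x$, for which $h_g=h\mp x$.
\end{proof}

\subsection{Inclusions with a common cyclic separating vector}

Suppose that $G$ is connected and fixes $\Omega$. Following \cite{MN24}, we call $\cM$ \emph{regular} if there are an $e$-neighborhood $W\subseteq G$ and a von Neumann algebra $\cP$, with $\Omega$ as a cyclic vector, such that $\alpha_n(\cP)\subseteq\cM$ for $n\in W$. The next proposition is essentially contained in \cite[\S3]{MN24}.

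\begin{prop}\label{prop:reg}
If $\cM$ is regular, then the conclusions of {\rm(E)} hold, and
\[\tau_hC_U=-C_U,\qquad\g_0(h)\subseteq\g_\cM,\qquad\pm C_U\cap\g_{\pm1}(h)\subseteq C_\pm.\]
\end{prop}
\begin{proof}
The standard subspace of $\cP$ lies in $U(n)V$ for $n\in W^{-1}$, so (E) applies. The first formula follows because $J$ is antilinear. For $y\in\g_0(h)$, the operator $U(\exp y)$ commutes with $\Delta$ and $J$, so it preserves $V$. For $y\in\pm C_U\cap\g_{\pm1}(h)$, the function $z\mapsto\exp(ie^{\pm z}X(y))$ is analytic on $\mathcal S$ with the value $JU(\exp y)J$ at $\pi i$. So $U(\exp y)V\subseteq V$ by (AZ). In both cases $\cP\subseteq\cM\cap\cM_{\exp y}$ if $y$ is small, and then Lemma~\ref{lem:dav} gives $\exp y\in S_\cM$. Taking powers removes the smallness condition.
\end{proof}

\begin{prop}\label{prop:two}
Let $\cN\subseteq\cM$ be a von Neumann subalgebra for which $\Omega$ is cyclic. Suppose that the modular group of $(\cN,\Omega)$ is $U(\exp th')$ for some $h'\in\g$. Then $\cN=\cM_{\exp x_+\exp x_-}$ with $x_\pm\in C_\pm$.
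\end{prop}
\begin{proof}
We may assume that $G$ is $1$-connected and that $h,h'$ generate $\g$. Then $G$ fixes $\Omega$. Let $V_\cN\subseteq V$ and $J_\cN$ be the standard subspace and the modular conjugation of $\cN$. Apply (AZ) to $V_\cN\oplus V$ and the operator $(\phi,\psi)\mapsto(0,\phi)$. It shows that $\Theta(t):=U(\exp(th)\exp(-th'))$ extends to an analytic family of contractions on $\mathcal S$ with $\Theta(\pi i)=JJ_\cN$.

\smallskip\noindent\textbf{Step 1:} $x:=h-h'\in C_U$ (compare the Monotonicity Theorem of \cite{Ne22}). For $\phi\in\cH^\infty$, the identity
\[\Theta(z)\phi=\phi+\int_0^z\Theta(\zeta)\,dU(e^{\zeta\ad h'}x)\phi\,d\zeta\]
holds on $\R$, hence on $\mathcal S$. So the right derivative of $a\mapsto\operatorname{Re}\la\phi,\Theta(ia)\phi\ra$ at $0$ is $-\la\phi,X(x)\phi\ra$. It is $\le0$ because $\|\Theta(ia)\|\le1$.

\smallskip\noindent\textbf{Step 2:} The unitary $\gamma:=J_\cN J$ normalizes $U(G)$. Put $b(z):=e^{z\ad h'}e^{-z\ad h}$. For $y\in\g$ and $\phi,\psi\in\cH^\infty$, the identity
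\[-\la dU(y)\psi,\Theta(z)\phi\ra=\la\psi,\Theta(z)\,dU(b(z)y)\phi\ra\]
holds on $\R$, hence on $\mathcal S$. Take $z=\pi i$ and $b:=b(\pi i)$. As $\cH^\infty$ is a core for $\partial U(y)$, we obtain $\gamma\,\partial U(y)\gamma^{-1}\supseteq dU(by)$. So $dU(by)$ is skew-symmetric, which forces $by\in\g$. Thus $b\in\Aut(\g)$, and essential skew-adjointness gives $\gamma U(\exp y)\gamma^{-1}=U(\exp by)$.

\smallskip\noindent\textbf{Step 3:} $\cM$ and $\cN$ are regular. We have $\gamma\cM\gamma^{-1}=J_\cN\cM'J_\cN\subseteq\cN$. So each operator $U(\exp th)U(\exp t'h')\gamma$ conjugates $\cM$ into itself. The products of $m$ such operators include all $U(n)\gamma^m$ with
\[n\in\exp(\R_+h)\exp(\R_+h')\exp(\R_+bh)\exp(\R_+bh')\cdots\exp(\R_+b^{m-1}h').\]
By Lemma~\ref{lem:access}, for some $m$ this set contains $Wn_0$ with an $e$-neighborhood $W$. So $\cP:=\alpha_{n_0}(\gamma^m\cM\gamma^{-m})$ shows that $\cM$ is regular, and $\gamma\cP\gamma^{-1}$ shows that $\cN$ is regular.

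\smallskip\noindent\textbf{Step 4:} By Step 1 and Proposition~\ref{prop:reg}, Lemma~\ref{lem:decomp} applies to $h,h'$ and $C_U$. It gives $h'=\Ad(p)(h-z)$, where $p=\exp x_+\exp x_-$, $x_\pm\in\pm C_U\cap\g_{\pm1}(h)$, and $z$ is central. The algebra $\widetilde\cM:=\alpha_{p^{-1}}(\cN)$ is regular, and its modular group is generated by $h-z$. Since $\ad(h-z)=\ad h$, Proposition~\ref{prop:reg} shows two things. First, $\exp(\R_+x_\pm)\subseteq S_\cM\cap S_{\widetilde\cM}$. Second, $\exp\g_0(h)$ normalizes both algebras.

So $\cM\cap\widetilde\cM$ contains $\cN=\alpha_p(\widetilde\cM)$ and is invariant under both modular groups. By (T), $\cM=\cM\cap\widetilde\cM=\widetilde\cM$.
\end{proof}

\section{Cyclicity of $\Omega$ for the subalgebras $\cM_g$}\label{sec:3}

In this section $\ker U$ need not be discrete. We first derive a unique continuation property from the KMS condition. It implies that $S_\cM$ is a group if $G$ is connected and $h$ is elliptic. The Cyclicity Theorem then follows by passing to the almost periodic part of $\cM$.

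\subsection{Unique continuation from the KMS condition}

Let $F$ be a closed subset of a real analytic manifold. An \emph{exterior normal} of $F$ at $k\in F$ is a covector $df(k)\ne0$, where $f$ is a real $C^2$-function and $f|_F$ has a local maximum at $k$. We use three results from \cite{Ho90}, in which $\WF_A$ is the analytic wave front set.
\begin{itemize}
\item[(H1)] (Thm.~8.5.6.) If $f$ is real analytic, $f|_{\supp u}$ has a local maximum at $k$, and $df(k)\neq0$, then $\pm df(k)\in\WF_A(u)$.
\item[(H2)] (Bony--Brezis; Thm.~8.5.11.) $F$ is invariant under the flow of a complete smooth vector field $Y$ if and only if $\nu(Y)=0$ for all exterior normals $\nu$ of $F$.
\item[(H3)] (Thm.~9.6.3.) Let $u$ be compactly supported in $\R^d$. Then $(0,\xi_0)\notin\WF_A(u)$ if
\[\int e^{-i\lambda\la\xi,y\ra-\lambda|x-y|^2/2}u(y)\,dy\]
decays exponentially for $\lambda\to\infty$, uniformly for $(x,\xi)$ near $(0,\xi_0)$.
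\end{itemize}

\begin{lem}\label{lem:wf}
Let $Y$ be a nowhere vanishing analytic vector field with flow $\Phi_t$, and let $u$ be continuous. Suppose that, for $k$ in an open set $O$, the functions $t\mapsto u(\Phi_t(k))$ have uniformly bounded analytic extensions to $\mathcal S$. Then $\xi(Y)\ge0$ for all $\xi\in\WF_A(u|_O)$.
\end{lem}
\begin{proof}
Choose analytic coordinates with $Y=\partial/\partial y_1$, and cut $u$ off outside a cube $[-r,r]^d$. Let $\xi_1\le-\varepsilon<0$ and $|x|\le r/2$. In (H3), replace the $y_1$-path by the other three sides of the rectangle $[-r,r]+i[0,\delta]$, where $\delta<\min(\varepsilon,r/2,\pi)$. The integrand is $O(e^{-\lambda\delta(\varepsilon-\delta/2)})$ on the top side and $O(e^{-\lambda(r^2/4-\delta^2)/2})$ on the vertical sides.
\end{proof}

\begin{prop}\label{prop:tube}
Let $\cB$ be a $\sigma$-invariant von Neumann algebra with $\alpha_n(\cB)\subseteq\cM$ for all $n$ in an $e$-neighborhood $W\subseteq G$. Then $\alpha_k(\cB)\subseteq\cM$ for all $k$ in the group $K$ generated by $\exp[h,\g]$.
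\end{prop}
\begin{proof}
We may assume that $W$ is open and symmetric. Let $F$ be the closure of $\{k\in G:\alpha_k(\cB)\not\subseteq\cM\}$. Then $e\notin F$ and $F\exp(\R h)=F$. Let $\nu$ be an exterior normal of $F$ at $k_0$, identified with an element of $\g^*$ by left translation. We claim that
\begin{equation}\label{eq:sign}
n\mapsto\nu(h_n)\ \text{ does not change sign on }W.
\end{equation}
By (H2), this function vanishes at $e$. So \eqref{eq:sign} implies that $e$ is a critical point, that is, $\nu([h,\g])=0$. By (H2) again, $FK=F$, and therefore $K\cap F=\emptyset$. It thus remains to prove \eqref{eq:sign}.

Suppose that $\nu(h_{n_1})>0>\nu(h_{n_2})$ with $n_1,n_2\in W$, and put $m_j:=k_0n_j$. Let $Y_1$ and $Y_2$ be the right invariant vector fields defined by $h_{m_1}$ and $-h_{m_2}$. Then $\nu(Y_j(k_0))>0$ for $j=1,2$. In analytic coordinates $x$ centered at $k_0$, choose a quadratic polynomial $f$ with $f(k_0)=0$ and $df(k_0)=\nu$, and a ball $O=\{|x|<r\}$, such that
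\[f\le-|x|^2\ \text{ on }F\cap\overline O,\qquad Y_jf>0\ \text{ on }O,\qquad m_j^{-1}O\subseteq W.\]
The last condition gives $\alpha_k(\cB)\subseteq\cM_{m_j}$ for $k\in O$.

Take $A\in\cB$ and $B\in\cM'$. Take also $\phi=D_1\Omega_{m_1}$ and $\psi=D_2\Omega_{m_2}$ with $D_j\in\cM_{m_j}'$. The function $u(k):=\la\psi,[B,\alpha_k(A)]\phi\ra$ is supported in $F$. It equals $u_1-u_2$, where
\[u_1(k)=\la B^*\psi,\alpha_k(A)\phi\ra,\qquad u_2(k)=\la\alpha_k(A^*)\psi,B\phi\ra.\]
For $k\in O$ we have
\begin{align*}
u_1(\exp(th_{m_1})k)&=\la B^*\psi,\ D_1U(\exp th_{m_1})\alpha_k(A)\Omega_{m_1}\ra,\\
u_2(\exp(-th_{m_2})k)&=\la D_2U(\exp(-th_{m_2}))\alpha_k(A^*)\Omega_{m_2},\ B\phi\ra.
\end{align*}
For $Z\in\cM_m$, the map $t\mapsto U(\exp th_m)Z\Omega_m$ extends analytically to $\mathcal S$ with bound $\|Z\|$. Hence both functions extend analytically and boundedly to $\mathcal S$; for the second one, use antilinearity in the first argument. By Lemma~\ref{lem:wf}, $-df(k)$ lies in neither $\WF_A(u_1)$ nor $\WF_A(u_2)$ for $k\in O$. So it does not lie in $\WF_A(u)$.

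If $f>-r^2$ somewhere on $\supp u\cap\overline O$, then the maximum of $f$ on this compact set is attained in $O$, contradicting (H1). Hence $u$ vanishes on $O\cap\{f>-r^2\}$. This neighborhood of $k_0$ is independent of $A,B,\phi,\psi$, and both $\phi$ and $\psi$ range over dense subspaces. So $\alpha_k(\cB)\subseteq\cM$ for $k$ near $k_0$, contradicting $k_0\in F$.
\end{proof}

\subsection{The Cyclicity Theorem}

For $g\in S_\cM$, let $\fq\subseteq\g$ be the subalgebra generated by $h_{g^k}$, $k\ge0$, and let $Q$ be its integral subgroup. The span of these elements is finite dimensional, so $\Ad(g)$ maps it onto itself. Hence $g$ normalizes $Q$, and every tail of the sequence $(h_{g^k})$ generates $\fq$. We have
\begin{equation}\label{eq:word}
\exp(t_0h)g\cdots\exp(t_{m-1}h)g=\exp(t_0h)\exp(t_1h_g)\cdots\exp(t_{m-1}h_{g^{m-1}})\,g^m.
\end{equation}
So, by Lemma~\ref{lem:access}, for all large $m$ there are an element $s$ of the form \eqref{eq:word} and an $e$-neighborhood $W\subseteq Q$ with
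\begin{equation}\label{eq:interior}
s\in\Sigma_g\cap Qg^m\quad\text{and}\quad Ws\subseteq S_\cM.
\end{equation}

\begin{prop}\label{prop:ell}
If $G$ is $1$-connected and $h$ is elliptic, then $S_\cM=G_\cM$.
\end{prop}
\begin{proof}
Let $g\in S_\cM$, and let $K$ be the group generated by $\exp[h,\fq]$. By Lemma~\ref{lem:conj} we can choose $m$ in \eqref{eq:interior} so that $Ks$ contains an element $z$ with $h_z=h$. As $h$ is elliptic, we can shrink $W$ to be invariant under conjugation with $\exp(\R h)$. Then $\cB:=\bigvee_t\sigma_t(\cM_s)$ satisfies $\alpha_n(\cB)\subseteq\cM$ for $n\in W$. Proposition~\ref{prop:tube}, applied to $Q$, yields $Kz=Ks\subseteq S_\cM$.

The subalgebra $\cM_z\subseteq\cM$ is $\sigma$-invariant, and its cyclic vector $\Omega_z$ is fixed by $\Delta$. So $z\in G_\cM$ by Lemma~\ref{lem:finite}. It follows that $K\subseteq S_\cM$, hence $K\subseteq G_\cM$, and so $s\in G_\cM$. Finally $\cM=\cM_s\subseteq\sigma_{t_0}(\cM_g)\subseteq\cM$ shows that $g\in G_\cM$.
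\end{proof}

\begin{thm}[Cyclicity Theorem]\label{thm:cyc}
If $g\in S_\cM\cap G_e$, then $\Omega$ is cyclic for $\cM_g$.
\end{thm}
\begin{proof}
We may assume that $G$ is $1$-connected. The integral subgroup $N$ of the Moore ideal is then closed, and $G/N$ is $1$-connected (\cite[Thm.~11.1.21]{HN12}).

Let $\cH_0$ be the closed span of the eigenvectors of $\Delta$. It consists of the vectors with relatively compact orbit under the modular group, and $N$ acts trivially on it by (Mo). As $h$ is elliptic modulo $\fn$, for each $k\in G$ the curve $\exp(th)k\exp(-th)N$ is relatively compact in $G/N$. So $U(k)$ maps eigenvectors of $\Delta$ into $\cH_0$. Thus $G/N$ acts on $\cH_0$.

Let $\cM_0$ be the von Neumann algebra generated by the eigenoperators of $\sigma$ in $\cM$. Let $A\in\cM$ and $\mu\in\R$. Any weak limit point of $T^{-1}\int_0^Te^{-i\mu t}\sigma_t(A)\,dt$ for $T\to\infty$ maps $\Omega$ to the component of $A\Omega$ in the corresponding eigenspace. It is therefore an eigenoperator, and $\overline{\cM_0\Omega}=\cH_0$. By (T), $\cM_0=\{A\in\cM:A\cH_0\subseteq\cH_0\}$, which implies $\alpha_g(\cM_0)\subseteq\cM_0$.

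Also by (T), Proposition~\ref{prop:ell} applies to $G/N$ and $(\cM_0|_{\cH_0},\Omega)$. Restriction to $\cH_0$ is injective on $\cM_0$, so $\cM_0=\alpha_g(\cM_0)\subseteq\cM_g$. Therefore $\overline{\cM_g\Omega}$ contains $\cH_0$, and with it the vector $\Omega_g$, which is cyclic for $\cM_g$.
\end{proof}

\section{The semigroup $S_\cM$ and its Lie wedge}\label{sec:4}

We return to (BW), including the discreteness of $\ker U$. We first factorize single elements satisfying (Cyc). Both main theorems are then deduced from this, and three examples close the section.

\subsection{Factorization of a single endomorphism}

\begin{prop}\label{prop:single}
If $g\in S_\cM$ satisfies {\rm(Cyc)}, then
\[g=\exp(x_+)\exp(x_-)g_0\quad\text{with}\quad x_\pm\in C_\pm,\quad g_0\in G_\cM,\quad[h_{g_0},x_\pm]=\pm x_\pm.\]
\end{prop}
\begin{proof}
Let $\fq,Q,s,W$ be as in \eqref{eq:interior}. By (Cyc), $\Omega$ is cyclic for $\cP:=\cM_s$. We construct a Lie group to which Proposition~\ref{prop:two} applies.

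\smallskip\noindent\textbf{Step 1:} A $3$-grading of $\fq$. Let $\fn$ be the Moore ideal of $h$ in $\fq$. The integral subgroup of $\fn+\R h$ fixes $\Omega$, and $\cP$ shows that $\cM$ is regular for it. By Proposition~\ref{prop:reg}, $\ad h$ is diagonalizable on $\fn$ with spectrum in $\{-1,0,1\}$. It is elliptic on $\fq/\fn$. So the real parts of the eigenvalues of $\ad h$ define a grading
\[\fq=\fq^{-1}\oplus\fq^0\oplus\fq^1,\qquad\fq^{\pm1}=\fq_{\pm1}(h)\subseteq\fn.\]
The same proposition gives $\pm C_U\cap\fq^{\pm1}\subseteq C_\pm$ and $\fn^0:=\fn\cap\fq^0\subseteq\g_\cM$.

We claim that $\fq^0\subseteq\g_\cM$. For $y\in\fq^0$, the curve $e^{t\ad h}y$ is bounded modulo the ideal $\fn^0$ of $\fq^0$. So, for small $|a|$, we have $\exp(ae^{t\ad h}y)\in G_\cM W$ for all $t\in\R$. This implies $\alpha_{\exp ay}(\sigma_{-t}(\cP))\subseteq\cM$ for all $t$. By (T) the algebras $\sigma_{-t}(\cP)$ generate $\cM$. Hence $\exp(ay)\in S_\cM$ for small $a$ of either sign, which proves the claim.

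\smallskip\noindent\textbf{Step 2:} $C_U\cap\fq^{\pm1}$ spans $\fq^{\pm1}$. The two spans are invariant under $\ad\fq^0$, so together with $\fq^0$ they form a subalgebra. By Lemma~\ref{lem:pos}, the components of degree $\pm1$ of each generator $h_{g^k}$ lie in $-C_U$. So this subalgebra is $\fq$.

\smallskip\noindent\textbf{Step 3:} Let $\fj\subseteq\fn$ be the subalgebra generated by $\fq^{\pm1}$. It is an ideal of $\fq$. Let $\cK\ni\Omega$ be the space of $\exp(\fj)$-fixed vectors. We show that $U(g)\cK=\cK$.

Put $\cF:=\cM\cap U(\exp\fj)'$. By (E), $J$ normalizes $U(\exp\fj)$, so $\cF^\sharp:=J\cF J=\cM'\cap U(\exp\fj)'$. Since $\fq=\fj+\fq^0$, Step 1 shows that $\cK$, $\cF$ and $\cF^\sharp$ are $Q$-invariant.

The sets $\exp(\pm C_U\cap\fq^{\pm1})$ generate a subsemigroup $\Gamma\subseteq S_\cM$, whose fixed space is $\cK$ by Step 2. For $A\in\cM$, the vector of minimal norm in the closed convex hull of $U(\Gamma)A\Omega$ is the projection of $A\Omega$ onto $\cK$. By weak compactness it equals $B\Omega$ for some $B\in\cM$. For $p\in\Gamma$, the operator $\alpha_p(B)\in\cM$ agrees with $B$ on $\Omega$, so $B\in\cF$. Hence $\overline{\cF\Omega}=\cK$. By (T), $\cF^\sharp|_\cK$ is the commutant of $\cF|_\cK$.

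As $g$ normalizes $Q$, the algebras $\alpha_g(\cF)\subseteq\cM$ and $\alpha_g(\cF^\sharp)\subseteq\cM_g'$ and the space $U(g)\cK$ are $Q$-invariant as well. Let $x\in\fq^{\pm1}$. The automorphism $\alpha_{\exp x}$ of $\alpha_g(\cF)$ preserves the state defined by $\Omega$. It thus commutes with the modular automorphisms of this state, which are the $\sigma_t$ by (T). So on $\alpha_g(\cF)$ it coincides with $\alpha_{\exp(e^tx)}$ for all $t$, and is therefore the identity.

Consequently, on $U(g)\cK$ the operator $U(\exp x)$ agrees with a unique unitary $v(x)\in\alpha_g(\cF^\sharp)$. For $t\to\mp\infty$ we have $\sigma_t(v(x))=v(e^{\pm t}x)\to\1$ weakly. This gives $\la\Omega,v(x)\Omega\ra=1$, and so $v(x)\Omega=\Omega$. By (Cyc), $\Omega$ is separating for $\cM_g'$, so $v(x)=\1$. Thus $U(g)\cK\subseteq\cK$.

It follows that $U(g^k)\cK$ is the fixed space of $\fj+\Ad(g)\fj+\dots+\Ad(g^k)\fj$. These subspaces of $\fq$ are eventually constant, and so $U(g)\cK=\cK$.

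\smallskip\noindent\textbf{Step 4:} By Step 3, $\eta:=\Omega_{g^{-1}}\in\cK$. This vector is cyclic for $\cM$ by (Cyc). Hence it is cyclic and separating for both algebras $\cM\subseteq\cM_{g^{-1}}$. The modular group of $(\cM_{g^{-1}},\eta)$ is generated by $\tilde h:=h_{g^{-1}}\in\fq$. Let $R(t)$ be the modular group of $(\cM,\eta)$, and let $\tilde h^0\in\fq^0$ be the degree zero component of $\tilde h$.

The subalgebra $\fl':=\fj+\R\tilde h=\fj+\R\tilde h^0$ fixes $\eta$. By Step 1, $\exp(\R\tilde h^0)\subseteq G_\cM$, so $U(\exp\R\tilde h^0)$ commutes with $R(t)$. Let $D$ be the derivation with $D|_{\fq^j}=j\cdot\mathrm{id}$. With (B) we obtain
\[R(t)U(\exp y)R(-t)=U(\exp e^{tD}y)\]
for $y\in\R\tilde h^0$ and for $y\in C_U\cap\fq^{\pm1}$. By Step 2 these elements generate $\fl'$, so the formula holds for all $y\in\fl'$. Hence $U$ and $R$ combine to a unitary representation of the $1$-connected Lie group with Lie algebra $\fl:=\fl'\rtimes_D\R$.

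Divide this group by the identity component of the kernel. The ideal $\fj\supseteq[\fl,\fl]$ injects into the Lie algebra of the quotient. So Proposition~\ref{prop:two}, applied to $\cM\subseteq\cM_{g^{-1}}$ and $\eta$, provides $y_\pm\in\fj$ with
\[[\tilde h,y_\pm]=\pm y_\pm,\qquad\exp(\R_+y_\pm)\subseteq g^{-1}S_\cM g,\qquad\cM=\cM_{\exp(y_+)\exp(y_-)g^{-1}}.\]
Then $x_\pm:=\Ad(g)y_\pm\in C_\pm$, and $g=\exp(x_+)\exp(x_-)g_0$ with $g_0\in G_\cM$. The elements $x_\pm\in\Ad(g)\fj$ fix $\Omega_g$, so $\Omega_{g_0}=\Omega_g$. By Lemma~\ref{lem:pos}, (B) applies to $x_\pm$ and $(\cM,\Omega_{g_0})$. It gives $[h_{g_0},x_\pm]=\pm x_\pm$.
\end{proof}

\subsection{The Structure Theorem and the Factorization Theorem}

\begin{thm}[Structure Theorem]\label{thm:structure}
Assume {\rm(BW)}. Then
\[\LL(S_\cM)=C_-\oplus\g_\cM\oplus C_+\quad\text{and}\quad C_\pm=\pm C_U\cap\fe_\pm.\]
The span $\fe_-\oplus\g_\cM\oplus\fe_+$ is a $3$-graded Lie subalgebra, and $\Ad(G_\cM)C_\pm=C_\pm$.
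\end{thm}
\begin{proof}
Let $\fl$ be the subalgebra generated by $h$ and $C_\pm$. By (Mo), its integral subgroup $L$ fixes $\Omega$. By Lemma~\ref{lem:access}, $S_\cM\cap L$ has interior points in $L$, so $\cM$ is regular for $L$. Proposition~\ref{prop:reg} and Lemma~\ref{lem:pos} now give
\[C_\pm=\pm C_U\cap\fl_{\pm1}(h)=\pm C_U\cap\fe_\pm,\qquad[\fe_\pm,\fe_\pm]=\{0\},\qquad[\fe_+,\fe_-]\subseteq\g_\cM.\]
The Moore ideal of $h$ in $\g_\cM$ fixes $\Omega$ and normalizes $\cM$, so it commutes with $h$. Hence $\ad h$ has purely imaginary spectrum on $\g_\cM$. In particular, the sum $\g_{-1}(h)+\g_\cM+\g_1(h)$ is direct.

By the Trotter formula, $\LL(S_\cM)$ is a convex cone, so it contains $C_-+\g_\cM+C_+$. Conversely, let $x\in\LL(S_\cM)$ and $t>0$. By Theorem~\ref{thm:cyc}, $g=\exp(tx)$ satisfies (Cyc). Factorize it as in Proposition~\ref{prop:single}. Then
\[h_g=x_-+\big(h_{g_0}+[x_+,x_-]\big)-(x_++z),\qquad z:=-\tfrac12[x_+,[x_+,x_-]].\]
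The three summands lie in $\g_{-1}(h)$, $\g_\cM$ and $\g_1(h)$. Since $h_g=h+O(t)$ for $t\to0$, both $x_-$ and $x_++z$ are $O(t)$. Now $z=\lim_{a\to\infty}a^{-2}e^{a\ad x_+}(-x_-)\in C_U$. As $x_+\in C_U$ and $C_U$ is pointed, also $x_+=O(t)$.

Along some sequence $t\to0$ we therefore have $x_\pm/t\to y_\pm\in C_\pm$. Then $t^{-1}\log g_0\to x-y_+-y_-$. This limit lies in $\g_\cM$ because $G_\cM$ is closed. This proves the formula for $\LL(S_\cM)$.

The span of $\LL(S_\cM)$ is $\Ad(G_\cM)$-invariant. Comparing real parts of eigenvalues of $\ad h$, we obtain $[\g_\cM,\fe_\pm]\subseteq\fe_\pm$. So the span is a $3$-graded subalgebra.

Finally, let $k\in G_\cM$ and $x\in C_+$. Then $y:=\Ad(k)x$ lies in $\LL(S_\cM)\cap C_U$ and satisfies $[h_k,y]=y$. Write $y=y_-+y_0+y_+$ according to the grading. The operator $\ad h_k$ preserves the grading and has imaginary spectrum on $\g_\cM$, so $y_0=0$. Then $y_-=\lim_{t\to-\infty}e^te^{t\ad h}y\in C_U\cap C_-=\{0\}$. Hence $y\in C_+$. The argument for $C_-$ is the same.
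\end{proof}

\begin{thm}[Factorization Theorem]\label{thm:factor}
Assume {\rm(BW)}. An element $g\in S_\cM$ lies in $\exp(C_+)G_\cM\exp(C_-)$ if and only if it satisfies {\rm(Cyc)}. This is the case if $g^m\in G_e$ for some $m\ge1$, and also if $U(g)\Omega\in\C\Omega$. In particular,
\[S_\cM=\exp(C_+)\,G_\cM\exp(C_-)\]
if $G/G_e$ is a torsion group or $U(G)\Omega\subseteq\C\Omega$.
\end{thm}
\begin{proof}
Since $\Ad(G_\cM)C_\pm=C_\pm$, the sufficiency of (Cyc) is Proposition~\ref{prop:single}. Conversely, suppose that $g$ factorizes. Then each $s\in\Sigma_g$ has the form $pg_0$, where $g_0\in G_\cM$ and $p$ is a product of elements of $\exp(C_\pm)$. So $\cM_s=\cM_p$ has the cyclic vector $\Omega_p=\Omega$.

If $g^m\in G_e$, then $s^m\in G_e$ for all $s\in\Sigma_g$. Theorem~\ref{thm:cyc} then shows that $\Omega$ is cyclic for $\cM_{s^m}\subseteq\cM_s$. If $U(g)\Omega\in\C\Omega$, then $\C\Omega_s=\C\Omega$ for all $s\in\Sigma_g$, and (Cyc) is clear.
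\end{proof}

\subsection{Examples}

\begin{ex}[Standard subspaces]\label{ex:fock}
Let $V$ be any standard subspace whose modular group is $U(\exp th)$. Let $\cM$ be generated by the Weyl operators of $V$ on the bosonic Fock space, on which $G$ acts by second quantization. Then (BW) holds for the Fock vacuum \cite{EO73}, the positive cone is unchanged, and $S_\cM=S_V$ \cite{Ar63}. So both theorems hold for $S_V$. By (B) and (AZ),
\[C_\pm=\{x\in\pm C_U\cap\g_{\pm1}(h):J_V\partial U(x)J_V=-\partial U(x)\}.\]
Moreover, $\g_\cM$ consists of those $x\in\g_0(h)$ for which $\partial U(x)$ commutes with $J_V$. If $J_V$ implements an involution $\tau$, this is \eqref{eq:neeb}.
\end{ex}

\begin{ex}[$V$ does not determine $C_\pm$]\label{ex:small}
Let $(\cM_1,\Omega_1)$ and $T(a)=e^{iaP}$ be as in (B), with $0\ne P\ge0$. The projection $E$ onto $\C\Omega_1$ does not belong to $\cM_1$, because $\Omega_1$ is separating. Put $\cM:=\cM_1\bar\otimes\cM_1$ and $\Omega:=\Omega_1\otimes\Omega_1$. Represent $G=\R^2\rtimes\R$ by the modular group and
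\[U(a,b):=T(a)\otimes E+T(b)\otimes(\1-E).\]
By (AZ), $\LL(S_V)\cap\g_1(h)$ is the quadrant $\{a,b\ge0\}$. On the other hand, $U(a,b)$ conjugates $A\otimes\1$ into $\cM$ only if $T(a)AT(-a)=T(b)AT(-b)$. If this holds for all $A\in\cM_1$, then $T(a-b)=\1$, and so $a=b$ by (B). Hence $C_+$ is only the diagonal ray.
\end{ex}

\begin{ex}[Failure of \eqref{eq:global} for $G/G_e\cong\Z$]\label{ex:shift}
Let $\cH$ have an orthonormal basis $(\delta_I)$ indexed by the finite subsets $I\subseteq\Z+\frac12$. Define
\[H\delta_I=\Big(\sum_{k\in I}k\Big)\delta_I,\qquad N\delta_I=|I|\,\delta_I,\qquad T\delta_I=\delta_{I+1}.\]
Splitting $I$ into its positive and negative parts gives $\cH=\cK_+\otimes\cK_-$. Let $\cM:=B(\cK_+)\otimes\1$, and let $\Omega$ be the normalization of
\[\sum_{I\subseteq\{1/2,\,3/2,\dots\}}e^{-\pi\sum_{k\in I}k}\,\delta_{I\cup-I}.\]
This sum converges because $\prod_{k>0}(1+e^{-2\pi k})<\infty$. The vector $\Omega$ is cyclic and separating, and $\Delta=e^{-2\pi H}$.

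We have $THT^{-1}=H-N$ and $TNT^{-1}=N$. So $e^{itH}$, $e^{iaN}$ and $T$ define a representation of a group $G=\R^2\rtimes\Z$ satisfying (BW). It is even normalized by $J$, which maps $\delta_I$ to $\delta_{-I}$. As $\g$ is abelian, $C_\pm=\{0\}$. But $T\cM T^{-1}$ is the proper subalgebra of $\cM$ acting only on the sites $k\ge\frac32$. Hence $S_\cM\ne G_\cM$.
\end{ex}

\section{Perspectives}\label{sec:5}

The finiteness of the state entered through Lemma~\ref{lem:finite}, and the results do not extend to arbitrary weights. Indeed, the type I factor on the Fock space of $L^2(\R_+)$ is in standard form on the Fock space of $L^2(\R)$. Its trace has trivial modular group, yet the right translations act on it by proper endomorphisms.

For groups whose component group has elements of infinite order, we have characterized the elements that factorize, but we have not described the others.

\begin{prob}
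Describe the elements of $S_\cM$ that violate (Cyc). Is (Cyc) already implied by the cyclicity of $\Omega$ for the single algebra $\cM_g$?
\end{prob}

\appendix
\section{Three lemmas on Lie groups}

The first lemma is a form of Krener's accessibility theorem \cite{Kr74}.

\begin{lem}\label{lem:access}
Let $L$ be a Lie group and $(y_j)_{j\ge1}$ a sequence in $\fl$, every tail of which generates $\fl$ as a Lie algebra. Then $E_m:=\exp(\R_+y_1)\cdots\exp(\R_+y_m)$ has interior points for all large $m$.
\end{lem}
\begin{proof}
The sets $E_m$ increase. Among the nonempty submanifolds of $L$ contained in some $E_k$, choose $M$ of maximal dimension. Suppose that $\dim M<\dim L$. The left invariant vector fields tangent to $M$ form a proper subalgebra of $\fl$. So some $y_j$ with $j>k$ is not tangent to $M$ at some point. For a small neighborhood $M'\subseteq M$ of this point and small $\varepsilon$, the set $M'\exp((0,\varepsilon)y_j)\subseteq E_j$ is a submanifold of larger dimension. This contradicts the choice of $M$.
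\end{proof}

\begin{lem}\label{lem:conj}
Let $G$ be $1$-connected, $h\in\g$ elliptic, and $g\in G$. Let $\fq\ni h$ be an $\Ad(g)$-invariant subalgebra with integral subgroup $Q$, and let $K$ be generated by $\exp[h,\fq]$. Then there is an $m_0\ge1$ such that, for every multiple $m$ of $m_0$ and every $s\in Qg^m$, the set $Ks$ contains an element $z$ with $h_z=h$.
\end{lem}
\begin{proof}
The real algebraic group $A:=\{\gamma\in\Aut(\g):\gamma\fq=\fq\}$ has a finite number $m_0$ of components. So $\Ad(s)\in A_e$. Let $Z$ be the centralizer of $\ad h$ in $A$, and let $\mathfrak a$ be the Lie algebra of $A$. For $D\in\mathfrak a$ we have $[\ad h,D]=-\ad(Dh)\in\ad\fq$. The semisimplicity of $\ad h$ thus gives
\[\mathfrak a=\LL(Z)+[\ad h,[\ad h,\mathfrak a]]=\LL(Z)+\ad[h,\fq].\]
As $Z$ normalizes $\Ad(K)$, the product $\Ad(K)Z$ is an open subgroup of $A$, so it contains $A_e$.

Hence there is a $z\in Ks$ for which $\Ad(z)$ commutes with $\ad h$. Then $c:=h_z-h$ is central, and $\exp(th)z\exp(-th)z^{-1}=\exp(-tc)$. This curve is relatively compact because $h$ is elliptic and $G$ is $1$-connected. But $\exp$ maps the center of $\g$ isomorphically onto a closed subgroup (\cite[Thm.~11.1.21]{HN12}). So $c=0$.
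\end{proof}

For $h'$ conjugate to $h$ under inner automorphisms, the last lemma follows from the Decomposition Theorem of \cite{Ne22}. We need it without this assumption.

\begin{lem}\label{lem:decomp}
Let $C$ be a pointed closed convex cone in a finite dimensional real Lie algebra $\fl$, invariant under inner automorphisms. Let $\ad h$ and $\ad h'$ be diagonalizable with spectrum in $\{-1,0,1\}$. Suppose that $\tau_hC=\tau_{h'}C=-C$ and $x:=h-h'\in C$. Then
\[h'=e^{\ad x_+}e^{\ad x_-}(h-z)\quad\text{with}\quad x_\pm\in\pm C\cap\fl_{\pm1}(h)\ \text{ and }z\text{ central}.\]
\end{lem}
\begin{proof}
Write $y_j$ for the component of $y\in\fl$ in $\fl_j:=\fl_j(h)$, and put $\fp:=\fl_0+\fl_{-1}$. For $y\in C$ we have $y_{\pm1}=\lim_{t\to\infty}e^{-t}e^{\pm t\ad h}y\in C$. For $w\in\R^\times$, let $\gamma(w):=w^{-\ad h'}\in\Aut(\fl)$. Then $\gamma(w)C=\operatorname{sgn}(w)C$. Dots denote derivatives in $w$.

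\smallskip\noindent\textbf{Step 1:} For $w$ near $1$, write $\gamma(w)=e^{\ad u(w)}p(w)$ with $u(w)\in\fl_1$ and $p(w)$ in the group generated by $e^{\ad\fp}$. Then
\begin{equation}\label{eq:p}
p(w)\fp=\fp\quad\text{and}\quad p(w)h\in h+\fl_{-1}.
\end{equation}
As $\gamma^{-1}(h-u)=p^{-1}h\in\fp$, the function $u$ solves the linear system $(\gamma^{-1}u)_1=(\gamma^{-1}h)_1$, whose matrix at $w=1$ is the identity. So $u$ and $p=e^{-\ad u}\gamma$ extend to rational functions of $w$. From now on $w$ is any nonzero real number other than a pole of $u$, and \eqref{eq:p} persists.

Put $y:=h-e^{-\ad u}h'$. Using $\gamma h'=h'$ and \eqref{eq:p}, we find
\[e^{-\ad u}x=y+u,\qquad px\in y+\fl_{-1},\qquad w\dot pp^{-1}=\ad(y-w\dot u-h).\]
The first formula gives $y_{-1}=x_{-1}$. The operator in the third one maps $h$ into $\fp$, so $y_1=w\dot u$. Therefore
\[\tfrac{d}{dw}(wu)=(e^{-\ad u}x)_1\in C\quad\text{and}\quad\dot u=w^{-1}(px)_1\in C.\]
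Suppose that $u$ has a pole at infinity with leading term $w^kv$, $k\ge1$. Letting $w\to-\infty$ gives $(-1)^kv\in C$ and $(-1)^{k-1}v\in C$, which is impossible. So $x_+:=u(\infty)$ exists, $w\dot u\to0$, and $x_+=\lim\frac{d}{dw}(wu)\in C$. With $z:=y_0(\infty)\in\fl_0$ we obtain
\begin{equation}\label{eq:z}
e^{-\ad x_+}h'=h-z-x_{-1}.
\end{equation}

\noindent\textbf{Step 2:} $z$ is central. Put $m(w):=w^{\ad h}p(w)$ and let $w\to+\infty$. The components of $mx\in C$ are $w^2\dot u$, $y_0$ and $w^{-1}(px)_{-1}$. They are bounded because $u$ is regular at infinity and $p(w)=O(w)$. So the rational function $mx$ has a limit $c\in C$ with $c_0=z$, and $w\dot mx\to0$. Since
\[w\dot mm^{-1}=\ad(y_0+w^{-1}x_{-1})\to\ad z,\]
it follows that $[z,c]=0$.

Thus $2z$ is the difference of the commuting elements $c$ and $-\tau_hc=c-2z$ of $C$. Elements of a pointed invariant cone have purely imaginary $\ad$-spectrum (\cite[Prop.~VII.3.4]{Ne00}), hence so does $z$. On the other hand, by \eqref{eq:z}, $\ad(h-z-x_{-1})$ is diagonalizable over $\R$. It preserves the filtration $\fl_{-1}\subseteq\fp\subseteq\fl$ and induces $j-\ad z$ on the subquotient $\fl_j$. So $\ad z$ is diagonalizable over $\R$, and therefore $\ad z=0$.

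With $x_-:=-x_{-1}\in-C$, the right hand side of \eqref{eq:z} is $e^{\ad x_-}(h-z)$.
\end{proof}

\end{document}
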